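\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\hyp}{{\mathbb H}^n_{\mathbb C}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Theta gradients and ball quotients]{Theta gradients and the Shafarevich
conjecture for arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eyssidieux proved the Shafarevich conjecture for the toroidal compactification of
the quotient of the complex $2$-ball by a sufficiently small non uniform
arithmetic lattice. We give a direct proof of his theorem, valid in every
dimension. Gradients of theta functions provide an explicit finite set of
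holomorphic one-forms. By the Lefschetz embedding theorem, these forms span the
cotangent spaces of the interior and those of the boundary. The Albanese map is
therefore finite, and the universal covering space is Stein.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Shafarevich asked whether the universal covering space of a complex projective
manifold $Y$ is holomorphically convex. We consider this property together with
two properties of $\pi_1(Y)$, under the names they have in \cite{Eys}:
\begin{enumerate}
\item $SC(Y)$: the universal covering space of $Y$ is holomorphically convex.
\item $Q(Y)$: if $\pi_1(Y)$ is infinite, some finite dimensional complex
representation of it has infinite image.
\item $SSC(Y)$: if $Z\to Y$ is a holomorphic map from a compact connected complex
space and the image of $\pi_1(Z)$ in $\pi_1(Y)$ is infinite, then this image stays
infinite in some finite dimensional complex representation of $\pi_1(Y)$.
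\end{enumerate}
All three hold for elementary reasons when the Albanese map of $Y$ is finite. The
point of this article is that the manifolds in the main theorem of \cite{Eys} fall
into this easy case.

\subsection{}
For a neat non uniform lattice $\Gamma<PU(n,1)$, let $\bar X_\Gamma$ be the
toroidal compactification of $X_\Gamma=\Gamma\backslash\hyp$, let $D$ be its
boundary and let $\alpha:\bar X_\Gamma\to A$ be its Albanese map.

\begin{theo}\label{main}
Let $n\ge2$. Every non uniform arithmetic lattice $\Gamma''<PU(n,1)$ has a neat
finite index subgroup $\Gamma'$ such that, for all $\Gamma<\Gamma'$ of finite
index:
\begin{enumerate}
\item The maps $\alpha|_{X_\Gamma}$ and $\alpha|_D$ are immersions. Hence $\alpha$
is finite and $\bar X_\Gamma$ has Albanese dimension $n$.
\item Every translate of a non zero abelian subvariety contained in
$\alpha(\bar X_\Gamma)$ lies in $\alpha(D)$. Hence none passes through the generic
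point of $\alpha(\bar X_\Gamma)$.
\item The universal covering space of $\bar X_\Gamma$ is Stein, and
$\bar X_\Gamma$ satisfies $SC$, $Q$ and $SSC$.
\end{enumerate}
\end{theo}

This contains the main result \cite[Theorem 1.2]{Eys} and its higher dimensional
companion \cite[Theorem 1.3]{Eys}. We also obtain the statement $(\dagger)$, left
open in \cite{Eys}, and recover \cite[Theorem 1.4]{Eys}:

\begin{coro}\label{cor}
For $\Gamma$ as above, the fundamental group of each component of $D$ injects into
$H_1(\bar X_\Gamma,\Q)$. Modulo $D$, the manifold $\bar X_\Gamma$ has ample
cotangent bundle, is Kobayashi hyperbolic, and has finitely many points over any
number field of definition.
\end{coro}

\subsection{}
The proof in \cite{Eys} starts from one non zero one-form, supplied by the
automorphic non vanishing theorem of \cite{Wa}. It translates this form by the
commensurator, takes the closed span of the translates, analyses the jets of this
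space as a representation of the isotropy group, and reaches a finite level by
noetherian induction. A short account of the immersion statement, in the cocompact
case, is given in \cite[Section 3.1]{LIP}. This method does not control $\alpha$
on $D$. A further theorem of Napier \cite{Nap} is therefore needed to get $SC$,
and it is applied only for $n=2$. Sarem \cite{Sar}, building on \cite{Eys}, later
proved that the universal covering space is Stein for all $n$, so that conclusion
is not new.

The proof below uses none of these steps. We write down the one-forms and prove
their invariance from the theta transformation formula. A single consequence of
the Lefschetz embedding theorem, Lemma \ref{lef}, then deals with the interior,
with the boundary and with the abelian subvarieties.

\subsection{}
The idea of producing one-forms on ball quotients from derivatives of theta
functions goes back to Shimura \cite{Shi}. Theta gradients are also used to
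construct Picard modular forms in \cite{CvdG}. That they have maximal rank by
Lefschetz's theorem is classical, see \cite{GSM}, where they are also
differentiated with respect to the period matrix, as in our Lemma \ref{free}. The
use of Faltings' theorem for rational points follows \cite{DR,Eys}. Our
contribution is to apply the rank argument to these one-forms, both in the interior
and at the cusps, and to deduce the whole theorem from it.

\section{Toroidal compactifications and theta functions}

\subsection{Hermitian forms and arithmetic lattices}\label{arith}
Put $g=n+1$. Write the vectors of $V=\C^g$ as $x=(x_0,x_1,x')$ with
$x'\in\C^{n-1}$. A dot denotes the standard bilinear product. Let
$$h(x,y)=i(x_1\bar y_0-x_0\bar y_1)+x'\cdot\bar y',\qquad E=\im h,\qquad G=SU(h).$$
The negative lines of $h$ are spanned by the vectors $\xi_z=(1,z)$, where $z$ lies
in
$$\hyp=\{z=(\tau,w)\in\C\times\C^{n-1}:\ 2\im\tau>|w|^2\}.$$
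The group $G$ acts on $\hyp$ by $\gamma\xi_z=j(\gamma,z)\,\xi_{\gamma z}$. The
boundary point $\infty$ is the isotropic line $\ell=\C\,(0,1,0)$, whose orthogonal
for $h$, and for $E$, is $\ell^\perp=\{x_0=0\}$.

A \emph{symplectic basis} is a real basis $(e_1,\dots,e_g,f_1,\dots,f_g)$ of $V$
with $E(e_r,f_s)=\delta_{rs}$ and $E(e_r,e_s)=E(f_r,f_s)=0$. Its $\Z$-span is
called a \emph{principal lattice}.

By the classification of arithmetic groups (see e.g. \cite{ES}), a non uniform
arithmetic lattice $\Gamma''$ is an arithmetic subgroup of the projective unitary
group of a $K$-structure $V_K\subset V$ on which $h$ is $K$-valued, for some
imaginary quadratic field $K=\Q(\sqrt{-\delta})$. Its cusps are the isotropic lines
defined over $K$. The form $E$ takes rational values on $\delta^{1/4}V_K$, so this
$\Q$-vector space contains a symplectic basis. We get a principal lattice $\Lambda$
such that:
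\begin{itemize}
\item $\Gamma''$ is commensurable with the image of
$G_\Lambda=\{\gamma\in G:\gamma\Lambda=\Lambda\}$;
\item every cusp of $\Gamma''$, seen as a line in $V$, meets $\Lambda$ in a group
of rank $2$.
\end{itemize}

\subsection{Toroidal compactifications}\label{tor}
Every arithmetic lattice has a neat subgroup of finite index. For $\Gamma$ neat,
$\bar X_\Gamma$ is a projective manifold and $D$ is a disjoint union of abelian
varieties, one for each orbit of cusps \cite{AMRT,Mok}. Suppose that $\infty$ is a
cusp, and let $\tau_0>0$ be minimal such that $(\tau,w)\mapsto(\tau+\tau_0,w)$
belongs to $\Gamma$. Then $q=e^{2\pi i\tau/\tau_0}$ and $w$ are local coordinates
along the corresponding component of $D$, which is given by $q=0$.

\subsection{Theta functions}
In this subsection $g\ge1$ is arbitrary. Let $\mathfrak H_g$ be the space of
symmetric complex $g\times g$ matrices $T$ with $\im T>0$. For
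$m=(\mu,\nu)\in M_g=\{0,\frac14,\frac12,\frac34\}^{2g}$, $u\in\C^g$ and a
polynomial $P$ in $k=(k_1,\dots,k_g)$, put
\begin{align*}
\theta_m(T,u)&=\sum_{k\in\Z^g+\mu}e^{\pi i\,k\cdot Tk+2\pi i\,k\cdot(u+\nu)},\\
\theta_m[T;P]&=\sum_{k\in\Z^g+\mu}P(k)\,e^{\pi i\,k\cdot Tk+2\pi i\,k\cdot\nu}
=P\Big(\frac{\partial_u}{2\pi i}\Big)\theta_m(T,u)\Big|_{u=0}.
\end{align*}
These series converge normally on compact sets. We use two textbook facts.

The first is the \emph{transformation formula} (\cite[Ch. V]{Igu},
\cite[8.6.1]{BL}). Let
$\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in Sp_{2g}(\Z)$,
$N=cT+d$ and $\sigma T=(aT+b)N^{-1}$. There are a permutation $m\mapsto\sigma m$
of $M_g$ and $32$nd roots of unity $\zeta=\zeta(\sigma,m)$ such that
$$\theta_{\sigma m}(\sigma T,{}^tN^{-1}u)
=\zeta\,(\det N)^{1/2}\,e^{\pi i\,u\cdot N^{-1}cu}\,\theta_m(T,u).$$
Differentiating at $u=0$ in the direction $y\in\C^g$ gives
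\begin{equation}\label{transf}
\theta_{\sigma m}\big[\sigma T;\ k\cdot(\det N)^{-1/2}\,{}^tN^{-1}y\big]
=\zeta\,\theta_m[T;\,k\cdot y].
\end{equation}

The second concerns the line bundle $L$ on $\C^g/(T\Z^g+\Z^g)$ whose factor of
automorphy is that of $\theta_0(T,\cdot)$. The functions $u\mapsto\theta_m(T,4u)$,
$m\in M_g$, form a basis of $H^0(L^{16})$, and $L^r$ is very ample for $r\ge3$ by
\emph{Lefschetz's theorem} (\cite[Ch. II, \S1]{Mum}, \cite[4.5.1]{BL}).

\begin{lem}\label{lef}
Let $T\in\mathfrak H_g$ and $\deg P\le3$. If $\theta_m[T;P]=0$ for all $m\in M_g$,
then $P=0$.
\end{lem}

\begin{proof}
The functional $s\mapsto P(\partial_u/8\pi i)s\,(0)$ vanishes on the
$\theta_m(T,4u)$, hence on $H^0(L^{16})$. Since $L^4$ is very ample, it has
sections $s_0=1+O(|u|)$ and $s_r=u_r+O(|u|^2)$, $1\le r\le g$. If $P\neq0$, let
$k^I$ be a monomial of top degree occurring in $P$. The functional does not vanish
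on $s_0^{4-|I|}s_1^{I_1}\cdots s_g^{I_g}=u^I+O(|u|^{|I|+1})$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\subsection{A finite set of one-forms}
Let $g=n+1$ again. For $z=(\tau,w)\in\hyp$ define an $\R$-linear map
$p_z:V\to\C^g$, depending holomorphically on $z$, by
$$p_z(x)=\big(h(\xi_z,x),\ x_1-x_0\tau,\ x'-x_0w\big).$$
It maps the negative line $\C\xi_z$ antilinearly onto $\C\times0$, and the positive
space $\xi_z^\perp$ linearly onto $0\times\C^n$. So $p_z$ is bijective and carries
$E$ to the imaginary part of a positive definite hermitian form, namely the one
given by $-\bar h$ on $\C\xi_z$ and by $h$ on $\xi_z^\perp$.

Fix a symplectic basis $\beta=(e_r,f_r)$. Let $\Omega_1(z)$ and $\Omega_2(z)$ be
the matrices with columns $p_z(e_r)$ and $p_z(f_r)$ respectively. By Riemann's
bilinear relations, $\Omega_2$ is invertible and
$$T(z)=\Omega_2(z)^{-1}\Omega_1(z)\in\mathfrak H_g.$$
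The map $z\mapsto T(z)$ is injective. Indeed $T(z)$ determines
$\Omega_2(z)^{-1}p_z$, hence the complex structure $p_z^{-1}\circ i\circ p_z$ on
$V$, and $\C\xi_z$ is the subspace on which this structure equals $-i$.

Choose a holomorphic square root of $\det\Omega_2$ on the convex domain $\hyp$. For
a tangent vector $v\in\C^n$ at $z$ and $m\in M_g$, put
$$y(z,v)=\big(\det\Omega_2(z)\big)^{-1/2}\,\Omega_2(z)^{-1}(0,v),\qquad
\omega_m(z,v)=\theta_m\big[T(z);\,k\cdot y(z,v)\big].$$
The $\omega_m$ are holomorphic one-forms on $\hyp$. Consider the finite set
$$\F=\{\zeta\,\omega_m:\ m\in M_g,\ \zeta^{32}=1\}.$$

\begin{lem}\label{inv}
The set $\F=\F(\Lambda)$ depends only on the principal lattice $\Lambda$ spanned by
$\beta$, and $\gamma^*\F(\gamma\Lambda)=\F(\Lambda)$ for all $\gamma\in G$. In
particular $G_\Lambda$ permutes $\F(\Lambda)$.
\end{lem}

\begin{proof}
Passing to another symplectic basis of $\Lambda$ multiplies $(\Omega_1,\Omega_2)$
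on the right by ${}^t\sigma$, for some $\sigma\in Sp_{2g}(\Z)$. This replaces
$\Omega_2$ by $\Omega_2\,{}^tN$, $T$ by $\sigma T$, and $y$ by
$\pm(\det N)^{-1/2}\,{}^tN^{-1}y$. So the first assertion is \eqref{transf}.

Let $\gamma\in G$ and $j=j(\gamma,z)$. The last $n$ components of $p_z$ give the
projection $V\to V/\C\xi_z$, the quotient being identified with
$\{x_0=0\}=\C^n$. Let $C:V/\C\xi_z\to V/\C\xi_{\gamma z}$ be induced by $\gamma$.
Then $j\det C=\det\gamma=1$, and differentiating $\gamma\xi_z=j\xi_{\gamma z}$
gives $C=j\,d\gamma_z$. Moreover $h(\xi_{\gamma z},\gamma x)=j^{-1}h(\xi_z,x)$.
Therefore
$$p_{\gamma z}\circ\gamma=R\circ p_z,\qquad
R=\begin{pmatrix}j^{-1}&0\\0&j\,d\gamma_z\end{pmatrix},\qquad\det R=j^{-2}.$$
Now replace $(\beta,z,v)$ by $(\gamma\beta,\gamma z,d\gamma_z v)$. Both $\Omega_1$
and $\Omega_2$ are multiplied on the left by $R$, so $T$ is unchanged. The vector
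$y$ is unchanged up to sign, because $(\det R)^{-1/2}=\pm j$ and
$R^{-1}(0,d\gamma_z v)=j^{-1}(0,v)$. The sign is constant by continuity, and the
second assertion follows.
\end{proof}

\subsection{The interior}

\begin{lem}\label{free}
The forms $\omega_m$ span the cotangent space at every point of $\hyp$. A
holomorphic map $t\mapsto(z(t),v(t))$ from a disc to
$\hyp\times(\C^n\setminus\{0\})$ along which every $\omega_m(z,v)$ is constant is
itself constant.
\end{lem}

\begin{proof}
If $v\ne0$ then $y\ne0$, so by Lemma \ref{lef} some $\theta_m[T;k\cdot y]$ is non
zero. For the second assertion, differentiate the series term by term:
$$0=\frac{d}{dt}\,\theta_m[T;\,k\cdot y]
=\theta_m\big[T;\ \pi i\,(k\cdot\dot Tk)(k\cdot y)+k\cdot\dot y\big].$$
By Lemma \ref{lef} the polynomial on the right is zero. Since $y\neq0$ and $\dot T$
is symmetric, we get $\dot T=0$ and $\dot y=0$. As $z\mapsto T(z)$ is injective,
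$z$ is constant, and then so is $v$.
\end{proof}

\subsection{The cusps}

\begin{lem}\label{cusp}
Assume that $\Lambda\cap\ell$ has rank $2$. As $\im\tau\to+\infty$, each element of
$\F(\Lambda)$ converges, uniformly for bounded $w$, to a form $\sum c_r\,dw_r$ with
constant coefficients. These limits span the space of all such forms.
\end{lem}

\begin{proof}
The sublattice $\Lambda\cap\ell$ is primitive and isotropic, so we may choose
$\beta$ such that $f_1,f_2$ is a basis of it. Then $\ell^\perp$ is the real span of
the vectors of $\beta$ other than $e_1,e_2$. We claim that, in blocks of sizes $2$
and $n-1$,
$$\Omega_2=\begin{pmatrix}B'&*\\0&B''\end{pmatrix},\qquad
T=\begin{pmatrix}\tau S+*&*\\ *&T''\end{pmatrix},$$
where the stars depend only on $w$, the matrices $B',B'',S,T''$ are constant, and
$S$ is real and positive definite.

For $x\in\ell^\perp$ we have $p_z(x)=(w\cdot\bar x'-i\bar x_1,\ x_1,\ x')$. This
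gives the shape of $\Omega_2$, and shows that
$T''=(B'')^{-1}(e_3',\dots,e_g')\in\mathfrak H_{n-1}$ is constant. For all $x\in V$
we have
$$\partial_\tau p_z(x)=(i\bar x_0,-x_0,0)=p_z(0,-x_0,0).$$
The map $x\mapsto(0,-x_0,0)$ kills $\ell^\perp$ and sends $\R e_1+\R e_2$
isomorphically onto $\ell=\R f_1+\R f_2$. If $S$ is the real matrix of this
isomorphism, it follows that
$\partial_\tau T=\Omega_2^{-1}\partial_\tau\Omega_1=\mathrm{diag}(S,0)$. Thus $S$
is symmetric and invertible. It is positive definite because $\im T>0$ for all
large $\im\tau$. This proves the claim.

Split $k=(k',k'')$, $\mu=(\mu',\mu'')$ and $\nu=(\nu',\nu'')$ in the same way. The
term of index $k$ in the series for $\omega_m$ depends on $\tau$ only through the
factor $e^{\pi i\tau\,k'\cdot Sk'}$. By dominated convergence, only the terms with
$k'=0$ survive in the limit. The limit is thus $0$ if $\mu'\ne0$. If $\mu'=0$ it is
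$$(\det B'\det B'')^{-1/2}\ \theta_{(\mu'',\nu'')}
\big[T'';\ k''\cdot(B'')^{-1}dw\big].$$
Every $(\mu'',\nu'')\in M_{n-1}$ occurs. By Lemma \ref{lef}, applied to $T''$, no
non zero vector of $\C^{n-1}$ is killed by all these linear forms.
\end{proof}

\subsection{The Albanese map}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Lambda$ as in \S\ref{arith}. By Lemma \ref{inv}, some neat finite index
subgroup $\Gamma'<\Gamma''$ fixes every element of the finite set $\F(\Lambda)$.
Let $\Gamma<\Gamma'$ have finite index. The forms $\omega_m$ descend to $X_\Gamma$.

They extend holomorphically to $\bar X_\Gamma$. To check this at a given cusp, move
the cusp to $\infty$ by some $\gamma\in G$ and replace $(\Gamma,\Lambda)$ by
$(\gamma\Gamma\gamma^{-1},\gamma\Lambda)$, as Lemma \ref{inv} allows. In the
coordinates of \S\ref{tor}, write
$\omega_m=\phi_0\,dq/q+\sum\phi_r\,dw_r$. By Lemma \ref{cusp} and Riemann's
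extension theorem, all the coefficients are holomorphic across $q=0$, and $\phi_0$
vanishes there. So $\omega_m$ extends, and its restriction to $\{q=0\}$ is the
limit found in Lemma \ref{cusp}. In particular each $\omega_m$ is the pull-back by
$\alpha$ of a translation invariant form on $A$.

(1) The $\omega_m$ span the cotangent spaces of $X_\Gamma$ by Lemma \ref{free}, and
those of $D$ by Lemma \ref{cusp}. So $\alpha|_{X_\Gamma}$ and $\alpha|_D$ are
immersions. An irreducible curve either meets $X_\Gamma$ or lies in $D$, hence is
not contracted. Thus $\alpha$ is finite.

(2) Every irreducible subvariety of $\alpha(\bar X_\Gamma)$ is the image of an
irreducible subvariety of $\bar X_\Gamma$. So it is enough to prove:
\begin{itemize}
\item[$(*)$] if $Z\subset\bar X_\Gamma$ is irreducible of positive dimension and
$\alpha(Z)$ is a translate of an abelian subvariety, then $Z\subset D$.
\end{itemize}
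Otherwise $Z$ has a smooth point in $X_\Gamma$, and by (1) the map $Z\to\alpha(Z)$
is a local isomorphism there. Lift a germ of affinely parametrized line in
$\alpha(Z)$ to $Z$, and then to a curve $z(t)$ in $\hyp$. We have $\dot z\neq0$,
and every $\omega_m(z,\dot z)$ is constant. This contradicts Lemma \ref{free}.

(3) Let $\tilde A$ be the vector space covering $A$. The covering space
$\bar X_\Gamma\times_A\tilde A$ of $\bar X_\Gamma$ is finite over $\tilde A$, hence
Stein. A covering space of a Stein manifold is Stein \cite{Ste}. So the universal
covering space of $\bar X_\Gamma$ is Stein, which gives $SC$.

Let $f:Z\to\bar X_\Gamma$ be non constant and holomorphic, with $Z$ compact and
connected. Then $\alpha\circ f$ is non constant, so it does not lift to $\tilde A$.
Hence $\pi_1(Z)$ has non zero, thus infinite, image in the free abelian group
$\pi_1(A)$, which embeds in $GL_1(\C)$. This gives $SSC$, and taking
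$f=\mathrm{id}$ gives $Q$.
\end{proof}

\subsection{Consequences}
The remaining arguments are standard.

\begin{proof}[Proof of Corollary \ref{cor}]
A holomorphic immersion between compact complex tori lifts to an injective affine
map, so it is injective on fundamental groups. Since
$\pi_1(A)\subset H_1(\bar X_\Gamma,\Q)$, the first assertion follows. Applied to
the normal core of $\Gamma'$ in $\Gamma''$, it is $(\dagger)$.

Let $W$ be the bundle of lines in $T\bar X_\Gamma$, let $U\subset W$ be the part
over $X_\Gamma$, and let $H$ be any line bundle on $W$. We show that
$\mathcal O_W(r)\otimes H^{-1}$ has no base point in $U$ for large $r$. For $H$
ample, this is the meaning of ampleness modulo $D$. The $\omega_m$ are sections of
$\mathcal O_W(1)$, and by Lemma \ref{free} they define a morphism with finite
fibres from $U$ to a projective space. It extends to a morphism $\varphi$ on the
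blow up $\epsilon:W'\to W$ of their base ideal. Put $\mathcal G=\epsilon^*H^{-1}$.
The points of $U$ are isolated in the fibres of $\varphi$, so
$\varphi^*\varphi_*\mathcal G\to\mathcal G$ is onto over $U$ by Zariski's main
theorem. For large $r$ the sheaf $(\varphi_*\mathcal G)(r)$ is globally generated,
so $\mathcal G\otimes\varphi^*\mathcal O(r)$ has no base point in $U$. The claim
follows, since $\varphi^*\mathcal O(1)\subset\epsilon^*\mathcal O_W(1)$ with
equality on $U$.

Next take for $H$ the pull-back of a positively curved hermitian line bundle on
$\bar X_\Gamma$, and let $(s_l)$ be a basis of
$H^0(\mathcal O_W(r)\otimes H^{-1})$. Then $v\mapsto(\sum|s_l(v)|^2)^{1/2r}$ is a
continuous Finsler pseudometric on $\bar X_\Gamma$, non degenerate over $X_\Gamma$.
By compactness its holomorphic curvature is bounded above by a negative constant.
By the Ahlfors--Schwarz lemma, a positive multiple of it is a lower bound for the
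Kobayashi--Royden pseudometric. This gives hyperbolicity modulo $D$.

Finally, suppose that $X_\Gamma(F)$ is infinite for a number field $F$, which we
enlarge so that $\alpha$ is defined over it. The Zariski closure of $X_\Gamma(F)$
has a component $Z\not\subset D$ of positive dimension. An irreducible subvariety
of $A$ with Zariski dense $F$-points is a translate of an abelian subvariety
\cite{Fal}. This applies to $\alpha(Z)$ and contradicts $(*)$.
\end{proof}

\section{Concluding remarks}

Unlike the subgroup obtained in \cite{Eys}, our $\Gamma'$ is explicit. It only has
to be neat and to fix a given set of at most $32\cdot16^{n+1}$ forms, and the
subgroup of $G_\Lambda$ fixing them has index bounded in terms of $n$ alone.

The generation of jets of arbitrary order, proved along the way in \cite{Eys}, is
not needed here and we have not reproved it. The construction depends on the
lattice $\Lambda$, so it says nothing about non arithmetic groups. It also leaves
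\cite[Conjecture 1]{Eys} open for general arithmetic lattices, because the map
$\bar X_{\Gamma'}\to\bar X_{\Gamma''}$ may ramify along the boundary.

\end{document}
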